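\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\Id}{{\rm Id}}

\begin{document}
\baselineskip=15pt

\title[Universal bundles over the reals]{A short proof of the parity
criterion for universal bundles over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the complexification of a geometrically irreducible smooth
projective real curve of genus $g$ without real points. Biswas and
Hurtubise proved that the moduli space of stable bundles on $X$, of
coprime rank $r$ and degree $d$, admits a real universal bundle exactly
when $d+r(1-g)$ is odd, and a quaternionic one exactly when $d$ is odd.
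We give a short proof that treats all ranks and genera together. The
obstruction is a single stable quaternionic bundle, which is found on
the complex line joining a stable Dolbeault operator to its conjugate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $X$ be a compact connected Riemann surface of genus $g$, and let
$\sigma$ be an anti--holomorphic involution of $X$ without fixed points.
Fix coprime integers $r\geq 1$ and $d$, and assume that $g\geq 1$ if
$r\geq 2$. Write $\cM=\cM_X(r,d)$ for the moduli space of stable bundles
of rank $r$ and degree $d$, so that $\cM_X(1,d)={\rm Pic}^d(X)$. The
bundles in $\cM$ have Euler characteristic
$$
\chi\,:=\,d+r(1-g)\, .
$$
The rule $E\longmapsto\sigma^*\overline{E}$ defines an anti--holomorphic
involution $\ts$ of $\cM$. A universal bundle on $X\times\cM$ is
\textit{real} (respectively, \textit{quaternionic}) if $\sigma\times\ts$
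lifts to an anti--holomorphic, fiberwise conjugate--linear map of it
whose square is $\Id$ (respectively, $-\Id$).

The following is the main result of Biswas and Hurtubise \cite{BH}. It
is their Theorem 1.1 for $r=1$, and their Theorem 1.2 for $r\geq 2$.

\begin{theorem}\label{thm1}
A real universal bundle on $X\times\cM_X(r,d)$ exists if and only if
$\chi$ is odd.

A quaternionic universal bundle on $X\times\cM_X(r,d)$ exists if and
only if $d$ is odd.
\end{theorem}

The proof is given in Propositions \ref{prop-odd}, \ref{prop-even} and
\ref{prop-quat}. It rests on two constructions. When $\chi$ is odd, we
twist a complex universal bundle so that the lift of $\sigma\times\ts$
becomes canonical. When $\chi$ is even, we join a stable Dolbeault
operator to its conjugate by a complex line. Conjugation acts on this
line as a reflection, and almost every point of the axis is a stable
quaternionic bundle. One such bundle rules out a real universal bundle.

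The argument in \cite{BH} treats line bundles separately, and it is
divided into cases by the parities of $g$, $r$ and $d$. It uses the
theta divisor, the Deligne pairing, the theory of line bundles on real
abelian varieties, the autoduality of the Jacobian, a real Quot scheme
and real \'etale covers. It also quotes the existence of quaternionic
line bundles. None of these is needed here, and we quote no result about
real or quaternionic bundles. The general facts that we use about complex
bundles are listed in Section \ref{s2.1}.

Several of the ideas below come from earlier work. The twist in
Proposition \ref{prop-odd} is classical, and its form involving a pair
of conjugate points appears, on the Quot scheme, in \cite[\S~2.3]{BH}.
Testing a universal bundle at a quaternionic point, and tensoring with a
quaternionic line bundle, are also taken from \cite{BH} (Proposition 4.3
and Lemma 3.2 there). Stable quaternionic bundles are known to exist for
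even $\chi$; see \cite{At}, \cite{GH} for rank one, and \cite{BHH},
\cite{Sc}, \cite[\S~3.2]{SS} for higher rank. The last three papers use
the same involution on holomorphic structures as we do, but they rely on
the topological classification of quaternionic bundles and on the
Yang--Mills, or Harder--Narasimhan, stratification. Here these two tools
are replaced by Lemmas \ref{lem-gauss} and \ref{lem-line}. The line
bundle in the first lemma is the spinor bundle of a surface in space
(see \cite{KS}, where the antipodal map is also treated). The second
lemma applies the familiar principle that the real points of an affine
space are Zariski dense.

Section \ref{sec5}, which is not needed for Theorem \ref{thm1}, carries
the two constructions over to bundles with fixed determinant.

\section{Complex bundles and real curves}\label{sec2}

\subsection{Complex bundles}\label{s2.1}

For a bundle $\cU$ on $X\times S$ and a point $z\in S$, write $\cU_z$
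for the restriction to $X\times\{z\}$. A holomorphic bundle $\cU$ on
$X\times\cM$ is \textit{universal} if each $\cU_z$ belongs to the
isomorphism class $z$. We use the following standard facts, none of which
involves $\sigma$.

\begin{enumerate}
\item[(A)] The variety $\cM$ is nonempty, smooth and projective, and
there is a universal bundle on $X\times\cM$. The endomorphisms of a
stable bundle are scalars. (See \cite[Ch.~IV, \S~2]{ACGH} for $r=1$, and
\cite{LP} in general.)

\item[(B)] Let $\cU$ be a holomorphic bundle on $X\times S$, where $S$
is a complex manifold. If $\dim H^0(X,\cU_z)$ is constant, then the
direct image of $\cU$ on $S$ is a holomorphic bundle with fibers
$H^0(X,\cU_z)$ (Grauert's theorem).

\item[(C)] For any holomorphic bundle $\cU$ on $X\times S$, the points
$z$ for which $\cU_z$ is not stable form a closed analytic subset of the
complex manifold $S$. (This openness of stability goes back to
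\cite{NS}; for the form stated here see \cite[Theorem 1.3]{Te}.)

\item[(D)] Smooth complex vector bundles on $X$ are classified by rank
and degree. The holomorphic structures on a smooth bundle over a complex
manifold correspond to the Dolbeault operators of square zero
\cite{KM}. On $X$, every Dolbeault operator has square zero.
\end{enumerate}

Since $X\times\cM$ is projective, holomorphic bundles on it, and
isomorphisms between them, are algebraic. So we may work holomorphically
throughout.

\subsection{Real and quaternionic structures}\label{s2.2}

Let $E$ and $E'$ be holomorphic bundles on $X$. A \textit{conjugate
isomorphism} $E\longrightarrow E'$ is an anti--holomorphic bijection
that covers $\sigma$ and is conjugate--linear on the fibers.
Equivalently, it is an isomorphism
$E\longrightarrow\sigma^*\overline{E'}$.

A conjugate isomorphism $\tau:E\longrightarrow E$ with
$\tau^2=\varepsilon\cdot\Id$, where $\varepsilon=\pm1$, is a
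\textit{structure of sign} $\varepsilon$. It is called real if
$\varepsilon=1$ and quaternionic if $\varepsilon=-1$. A \textit{smooth
structure} on a smooth bundle is defined in the same way, with
``smooth'' in place of ``anti--holomorphic''. Signs multiply under
tensor products.

Fix a point $x_0\in X$, and put $D:=x_0+\sigma(x_0)$. The map
$f\longmapsto\overline{f\circ\sigma}$ on meromorphic functions gives
$\cO_X(D)$ a real structure.

\section{Stable quaternionic bundles}\label{sec3}

\begin{lemma}\label{lem-gauss}
There is a smooth quaternionic line bundle $L$ of degree $g-1$ on $X$.
\end{lemma}

\begin{proof}
Take a closed surface $\Sigma\subset{\mathbb R}^3\setminus\{0\}$ of
genus $g$ that is invariant under $x\longmapsto -x$; for instance, take
the boundary of a thickened disk with $g$ symmetrically placed holes.
This involution of $\Sigma$ is free and reverses orientation. Hence
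$\Sigma/\pm$ and $X/\sigma$ are closed nonorientable surfaces of Euler
characteristic $1-g$, so they are diffeomorphic. Passing to the
orientation covers, we identify $(X,\sigma)$ with $(\Sigma,-\Id)$ as an
oriented smooth surface with involution.

The Gauss map $\nu:X\longrightarrow S^2={\mathbb C}{\mathbb P}^1$ has
degree $1-g$, and it intertwines $\sigma$ with the antipodal map. The
antipodal map lifts to the tautological bundle $\cO(-1)$ as
$(u,v)\longmapsto(-\overline{v},\overline{u})$, whose square is $-\Id$.
Take $L=\nu^*\cO(-1)$.
\end{proof}

\begin{lemma}\label{lem-line}
Let $F$ be a smooth bundle on $X$ with a smooth structure $\tau$ of sign
$\varepsilon$. If $F$ has a stable holomorphic structure, then it has
one for which $\tau$ is anti--holomorphic.
\end{lemma}

\begin{proof}
Define a conjugate--linear operator $T$ on $F$--valued forms by
$$
T(\omega\otimes s)\,:=\,\overline{\sigma^*\omega}\otimes
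(\tau\circ s\circ\sigma)\, .
$$
The map $\omega\longmapsto\overline{\sigma^*\omega}$ preserves types and
commutes with $\overline\partial$. Hence $T\delta T^{-1}$ is a Dolbeault
operator on $F$ whenever $\delta$ is one. Let $\delta_0$ be a stable
Dolbeault operator, and consider the Dolbeault operators
$$
\delta_1\,:=\,T\delta_0T^{-1}\, ,\qquad
\delta_t\,:=\,(1-t)\,\delta_0+t\,\delta_1\, ,\quad t\in{\mathbb C}\, .
$$
As $T$ is conjugate--linear and $T^2=\varepsilon$, we have
\begin{equation}\label{reflect}
T\delta_tT^{-1}\,=\,(1-\overline{t})\,\delta_1+\overline{t}\,\delta_0
\,=\,\delta_{1-\overline{t}}\, .
\end{equation}

On the pullback of $F$ to $X\times{\mathbb C}$, the operator
$\delta_t+d\overline{t}\wedge\partial/\partial\overline{t}$ has square
zero, because $\dim X=1$ and $\delta_t$ is holomorphic in $t$. So the
bundles $(F,\delta_t)$ form a holomorphic family by (D). The member at
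$t=0$ is stable. By (C), the members are therefore stable outside a
discrete subset of $\mathbb C$.

Choose a stable member with ${\rm Re}\,t=1/2$. By \eqref{reflect},
$\delta_t$ commutes with $T$. Thus $T$ takes holomorphic local frames of
$(F,\delta_t)$ to holomorphic local frames, which means that $\tau$ is
anti--holomorphic.
\end{proof}

\begin{proposition}\label{prop-point}
If $\chi$ is even, then some bundle in $\cM_X(r,d)$ is quaternionic. In
particular, there is a holomorphic quaternionic line bundle $Q$ of
degree $g-1$ on $X$.
\end{proposition}

\begin{proof}
With $L$ as in Lemma \ref{lem-gauss}, the smooth bundle
$$
F\,:=\,L^{\oplus(r-1)}\oplus\bigl(L\otimes\cO_X(D)^{\otimes\chi/2}\bigr)
$$
is quaternionic, of rank $r$ and degree $r(g-1)+\chi=d$. It has a stable
holomorphic structure by (A) and (D), so Lemma \ref{lem-line} applies.
The last assertion is the case $r=1$, $d=g-1$.
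\end{proof}

\section{Real and quaternionic universal bundles}\label{sec4}

\subsection{Existence; the case of odd Euler characteristic}

\begin{proposition}\label{prop-odd}
If $\chi$ is odd, then $X\times\cM$ carries a real universal bundle.
\end{proposition}

\begin{proof}
Fix an integer $n$ with $d/r+2n>2g-2$. By stability and Serre duality,
$H^1(X,E(nD))=0$ for all $E\in\cM$. So the vector spaces
$$
V(E)\,:=\,H^0(X,E(nD))\, ,\qquad W(E)\,:=\,E_{x_0}\oplus E_{\sigma(x_0)}
$$
have dimensions $m:=\chi+2rn$ and $2r$. The integer $m$ is odd and
coprime to $r$. Choose integers $a$ and $b$ with $am+2rb=-1$, and put
\begin{equation}\label{hat}
\widehat{E}\,:=\,E\otimes(\det V(E))^{\otimes a}\otimes
(\det W(E))^{\otimes b}\, .
\end{equation}

Since $D$ is invariant under $\sigma$, an isomorphism or a conjugate
isomorphism $\varphi:E\longrightarrow E'$ induces a map
$\widehat\varphi:\widehat{E}\longrightarrow\widehat{E'}$ of the same
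kind, and this is compatible with composition. An automorphism of $E$ is
a scalar $c$, and it acts on $\widehat E$ as $c^{1+am+2rb}=1$.
Therefore,
\begin{equation}\label{rigid}
\widehat\varphi\,=\,\Id\quad\text{for every automorphism $\varphi$ of
$E$.}
\end{equation}

Let $\cU$ be any universal bundle. By (B), the spaces $V(\cU_z)$ form a
holomorphic bundle on $\cM$, and clearly so do the spaces $W(\cU_z)$.
Hence the bundles $\widehat{\cU_z}$ make up a holomorphic bundle
$\widehat\cU$ on $X\times\cM$. It is the twist of $\cU$ by a line bundle
from $\cM$, so it is universal.

For each $z\in\cM$, the definition of $\ts$ provides a conjugate
isomorphism $\varphi_z:\cU_z\longrightarrow\cU_{\ts(z)}$. By
\eqref{rigid}, the map $\widehat{\varphi_z}$ does not depend on the
choice of $\varphi_z$. These maps define a conjugate--linear lift $\tau$
of $\sigma\times\ts$ to $\widehat\cU$. As
$\varphi_{\ts(z)}\circ\varphi_z$ is an automorphism of $\cU_z$, it
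follows from \eqref{rigid} that $\tau^2=\Id$.

It remains to see that $\tau$ is anti--holomorphic. Put
$\cU':=(\sigma\times\ts)^*\overline{\cU}$. The possible choices of
$\varphi_z$ are the nonzero elements of the line
${\rm Hom}(\cU_z,\cU'_z)$. By (B), these lines form a holomorphic line
bundle on $\cM$. A frame of it over an open set $\Omega$ gives a choice
of the $\varphi_z$ that is anti--holomorphic on $\cU\vert_{X\times\Omega}$.
The induced map on $\widehat\cU\vert_{X\times\Omega}$ is then
anti--holomorphic, and it equals $\tau$.
\end{proof}

\subsection{Non-existence; the case of even Euler characteristic}

\begin{proposition}\label{prop-even}
If $\chi$ is even, then $X\times\cM$ carries no real universal bundle.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-point}, some $E\in\cM$ has a quaternionic
structure $\tau'$. The corresponding point of $\cM$ is fixed by $\ts$.
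So a real universal bundle would restrict to a real structure $\tau$ on
$E$. Since the automorphisms of $E$ are scalars, $\tau'=c\tau$ for some
$c\in{\mathbb C}^*$. Then $-\Id=(c\tau)^2=|c|^2\cdot\Id$, which is
absurd.
\end{proof}

\subsection{The quaternionic case}

\begin{proposition}\label{prop-quat}
The product $X\times\cM_X(r,d)$ carries a quaternionic universal bundle
if and only if $d$ is odd.
\end{proposition}

\begin{proof}
Let $Q$ be as in Proposition \ref{prop-point}. Since
$\sigma^*\overline{Q}\cong Q$, the isomorphism
$$
\cM_X(r,d)\,\longrightarrow\,\cM_X(r,\,d+r(g-1))\, ,\qquad
E\,\longmapsto\,E\otimes Q\, ,
$$
commutes with the involutions. Tensoring with the pullback of $Q$ turns
a quaternionic universal bundle for the first space into a real
universal bundle for the second, and tensoring with $Q^*$ reverses this.
As $\chi(E\otimes Q)=d$, the assertion follows from Propositions
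\ref{prop-odd} and \ref{prop-even}.
\end{proof}

This proves Theorem \ref{thm1}.

\section{Fixed determinant}\label{sec5}

Assume that $r\geq 2$ and $g\geq 2$. Let $\zeta$ be a holomorphic line
bundle of degree $d$ with a structure $\tau_\zeta$ of sign
$\varepsilon$. The bundles with determinant $\zeta$ form a nonempty
smooth subvariety $\cM_X(r,\zeta)\subset\cM$, which is preserved by
$\ts$.

\begin{proposition}\label{prop-det}
If $r$ is even, then $X\times\cM_X(r,\zeta)$ carries universal bundles
of both signs. If $r$ is odd, then it carries a universal bundle of sign
$\varepsilon$, and none of sign $-\varepsilon$.
\end{proposition}

\begin{proof}
If $r$ is even, then $d$ and $\chi$ are odd, and we restrict the bundles
given by Theorem \ref{thm1}. Now let $r$ be odd.

Repeat the proof of Proposition \ref{prop-odd} with the line
$W(E):={\rm Hom}(\zeta,\det E)$. A scalar $c$ acts on this line as
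$c^r$, and a conjugate isomorphism $\varphi$ acts as
$w\longmapsto(\det\varphi)\circ w\circ\tau_\zeta^{-1}$. In \eqref{hat},
take $a$ and $b$ with $am+br=-1$. We may assume that $b$ is odd; indeed,
if $b$ is even, then $m$ is odd, and we replace $(a,b)$ by
$(a+r,b-m)$. Then \eqref{rigid} still holds. The only change is that the
composition of two conjugate isomorphisms acquires the factor
$\tau_\zeta^{-2}=\varepsilon$ on $W(E)$. Hence
$\tau^2=\varepsilon^b\cdot\Id=\varepsilon\cdot\Id$.

For the non-existence, consider the smooth bundle
$F:=\zeta\oplus(\zeta\oplus\zeta^*)^{\oplus(r-1)/2}$. It has a structure
of sign $\varepsilon$ that induces $\tau_\zeta$ on $\det F=\zeta$.
Choose $\delta_0$ with $(F,\delta_0)\in\cM_X(r,\zeta)$. After applying a
smooth automorphism of the first summand, we may assume that $\delta_0$
induces the given Dolbeault operator on $\zeta$. The same then holds for
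$\delta_1$, and hence for every $\delta_t$, in the proof of Lemma
\ref{lem-line}. So some bundle in $\cM_X(r,\zeta)$ has a structure of
sign $\varepsilon$. As in Proposition \ref{prop-even}, this excludes a
universal bundle of sign $-\varepsilon$.
\end{proof}

\begin{remark}
{\rm The obstruction to a real universal bundle lies in the Brauer group
of the real form of $\cM_X(r,\zeta)$. That group was computed in
\cite{BHHS}, and we claim no novelty for the statement of Proposition
\ref{prop-det}. When $\zeta$ is real and $g$ is odd, the statement
differs from \cite[Proposition 5.1]{BH}, which asserts that no real
universal bundle exists. The argument given there requires a
quaternionic bundle of odd rank with determinant $\zeta$. There is no
such bundle, because its determinant would be quaternionic. Theorem
\ref{thm1} is not affected.}
\end{remark}

\end{document}
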